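# Exact short-lengthscale roughness of a one-dimensional elastic interface in a random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched disorder adds to the thermal roughness of an elastic interface an excess that behaves as $r^{2\zeta_{\rm dis}}$ at short lengthscales $r$. For a one-dimensional interface in a correlated potential, approximate calculations give $\zeta_{\rm dis}=1$, whereas simulations have been interpreted as revealing a new exponent $\zeta_{\rm dis}\approx0.91$. We prove that $\zeta_{\rm dis}=1$ in equilibrium, at every temperature and disorder strength. We identify the leading correction, which lowers any exponent fitted over a finite window. The amplitude of the quadratic law is a temperature derivative of the free energy and obeys an exact sum rule. We determine it up to constants at all temperatures, and exactly at high temperature, and we show that the quadratic law ends at the Larkin length. For uncorrelated disorder, the second derivative of the excess roughness is proportional, at all lengthscales, to the probability that three thermal replicas avoid each other.

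## I. Introduction

Domain walls and vortex lines are commonly described as elastic objects in a quenched random potential. Their geometry is summarized by the roughness $B(r)$, the variance of the relative displacement of two points at distance $r$. For a one-dimensional interface in random-bond disorder, $B$ grows at large distances as $r^{4/3}$, with the exponent of the Kardar–Parisi–Zhang (KPZ) class [1]. At short distances the thermal contribution dominates. The remainder is the excess roughness $B_{\rm dis}(r)\sim r^{2\zeta_{\rm dis}}$, which is sensitive both to the temperature $T$ and to the correlation length $\xi$ of the potential.

The value of $\zeta_{\rm dis}$ is disputed. Gaussian variational calculations give $\zeta_{\rm dis}=1$ [2]. Korshunov, Geshkenbein and Blatter reached the same value, and interpreted the prefactor as a mean squared angle [3]. Their perturbative expansion is controlled only for a finite string. Caballero, Giamarchi, Lecomte and Agoritsas then simulated the problem and found $\zeta_{\rm dis}\approx0.91$ [4]. They attributed the difference to non-perturbative effects. They also argued that $\zeta_{\rm dis}=1$ would force the amplitude to be independent of $T$, contrary to their data.

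In this paper we settle the question without approximation for the continuum Gaussian model of Ref. [4]. We prove that $B_{\rm dis}(r)=Ar^2-O(r^3)$ for an infinite interface, and we determine the temperature dependence of $A$ and the range of the quadratic law. The main tool is an identity involving three replicas, which shows that the random-force (Larkin) approximation [5] is an upper bound on the exact fluctuations.

Section II defines the model. We obtain the exponent in Sec. III, and the amplitude and crossover scale in Sec. IV. Section V treats uncorrelated disorder, Sec. VI discusses the numerical estimates, and Sec. VII concludes. The longer proofs are in the appendices.

## II. Model

The interface is a path $u(y)$, $0\le y\le L$, with $u(0)=u(L)=0$ and energy

$$
\frac c2\int_0^L u'^2\,dy+\mathcal V(u),\qquad \mathcal V(u)=\int_0^LV(y,u(y))\,dy .
$$

The potential is centered and Gaussian, with

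$$
\overline{V(y,x)V(y',x')}=D\,R(x-x')\,\delta(y-y'). \tag{1}
$$

We take $R=g_\xi*g_\xi$ with $g_\xi(x)=\xi^{-1}g(x/\xi)$. The function $g$ is even, nonnegative, Lipschitz and of unit integral, and $g$ and $g'$ decay exponentially. A triangular $g$ gives the correlator of Ref. [4]. The force correlator is $\Delta=-DR''$.

Let $\beta=1/T$, and let $\langle\cdot\rangle_0$ be the Brownian bridge measure of the clean interface. The partition function is $Z=\langle e^{-\beta\mathcal V}\rangle_0$, and $\langle\cdot\rangle$ is the corresponding thermal average. Indices label independent replicas in the same potential, with $u_{12}=u_1-u_2$. We abbreviate

$$
[F]_L=\frac1L\int_0^L\overline{\langle F(u_{12}(y))\rangle}\,dy .
$$

The roughness $B(r)$ is the average over $y\in[0,L-r]$ of $\overline{\langle (u(y+r)-u(y))^2\rangle}$.

We drop the index $L$ in the limit $L\to\infty$, taken along any sequence on which these quantities converge. By Appendix B, every sequence has such a subsequence. All results hold for every such limit.

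The characteristic temperature and the Larkin length are [2,4]

$$
T_c=(\xi cD)^{1/3},\qquad L_c=\frac{(T+T_c)^5}{cD^2}. \tag{2}
$$

Constants $C$ may depend on the shape $g$ and on auxiliary exponents, but not on $c,D,T,\xi,L$.

## III. Exponent of the excess roughness

We start from the statistical tilt symmetry [6]. For a continuous, piecewise smooth $\varphi$ vanishing at both ends, set

$$
I_\varphi=\int\varphi'\,du,\qquad X_\varphi=\int\varphi(y)\,\partial_xV(y,u(y))\,dy ,
$$

and $V^t(y,x)=V(y,x+t\varphi(y))$. The change of variables $u\to u-t\varphi$ gives

$$
\ln Z[V^t]-\ln Z[V]=\ln\langle e^{\beta ctI_\varphi}\rangle-\tfrac12\beta ct^2\!\int\varphi'^2 . \tag{3}
$$

Since $V^t$ and $V$ have the same law, the left side has zero mean. At order $t^2$, this shows that the mean thermal variance of $I_\varphi$ is that of the clean system. With $U(y)=\langle u(y)\rangle$, we obtain

$$
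B(r)=\frac Tc\,r\Big(1-\frac rL\Big)+B_{\rm dis}(r), \tag{4}
$$

where $B_{\rm dis}(r)$ is the $y$-average of $\overline{(U(y+r)-U(y))^2}$. At order $t$, before averaging, Eq. (3) gives the force balance

$$
c\,\langle I_\varphi\rangle=-\langle X_\varphi\rangle . \tag{5}
$$

The covariance of $X_\varphi(u_1)$ with $\mathcal V(u_2)$ is $K_{12}=D\int\varphi R'(u_{12})\,dy$, which is antisymmetric in the replicas. Consider any two centered Gaussian fields $X,Y$ whose covariances $K,K'$ with $\mathcal V$ are antisymmetric. We show in Appendix A that

$$
\overline{\langle X\rangle\langle Y\rangle}=\overline{\langle{\rm Cov}(X_1,Y_2)\rangle}-\frac{\beta^2}{3}\,\overline{\langle\omega\,\omega'\rangle}, \tag{6}
$$

where $\omega=K_{12}+K_{23}+K_{31}$ and $\omega'$ is built likewise from $K'$. For $X=Y$ the last term has a definite sign, so that

$$
\overline{\langle X_\varphi\rangle^2}=\int\varphi^2\,\overline{\langle\Delta(u_{12})\rangle}\,dy-\frac{\beta^2}{3}\overline{\langle\omega^2\rangle}\ \le\ \Delta(0)\int\varphi^2 . \tag{7}
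$$

The right side is the Larkin result. The bound holds for every bounded $\varphi$, at all $T$ and $L$.

Now choose $\varphi_y(s)=\min(y,s)-ys/L$, for which $cU(y)=-\langle X_{\varphi_y}\rangle$. The map $y\mapsto\varphi_y$ is continuously differentiable in $L^2$. By Eq. (7), $U$ therefore has a mean-square continuous slope $m=U'$, and

$$
c\,[m(b)-m(a)]=\langle X_{\mathbf 1_{[a,b]}}\rangle .
$$

Let $G(s)$ be the $y$-average of $\overline{m(y)m(y+s)}$ as $L\to\infty$, and let $A=G(0)$. Equation (7) and the bound $\frac13\langle\omega^2\rangle\le\langle K_{12}^2\rangle$ (Appendix A) give

$$
2c^2[A-G(s)]=[\Delta]\,s-\theta(s),\qquad 0\le\theta(s)\le\big(\beta D\|R'\|_\infty s\big)^2 . \tag{8}
$$

Since $B_{\rm dis}(r)=2\int_0^r(r-s)G(s)\,ds$, we find

$$
\boxed{B_{\rm dis}(r)=Ar^2-\frac{[\Delta]}{6c^2}\,r^3+\mathcal R(r)},\qquad 0\le\mathcal R(r)\le\frac{(\beta D\|R'\|_\infty)^2}{12c^2}\,r^4 . \tag{9}
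$$

Using also $G\le A$, we have for all $r$ and $T$

$$
Ar^2-\frac{\Delta(0)}{6c^2}\,r^3\le B_{\rm dis}(r)\le Ar^2 . \tag{10}
$$

The next section shows that $0<A<\infty$. Hence **$\zeta_{\rm dis}=1$ exactly.**

## IV. Amplitude and crossover scale

The amplitude obeys a virial identity (Appendix A). With $W(x)=-xR'(x)$,

$$
cA=\frac{\beta D}{2}\,[W]. \tag{11}
$$

It can also be read from the free energy. Let $\mathcal F=\lim_{L\to\infty}(T/L)\,\overline{\ln Z}$ be the free energy gained from disorder per unit length. We prove in Appendix C that

$$
A(T)=\frac{2}{3c}\,\frac{\partial(T\mathcal F)}{\partial T}. \tag{12}
$$

This holds wherever the derivative exists, which excludes at most countably many temperatures. At those, $A$ lies between the two one-sided values. Integration gives the sum rule

$$
\int_0^\infty A(T)\,dT=\frac{DR(0)}{3c}. \tag{13}
$$

In particular, $A$ cannot be independent of temperature.

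Appendices B–D determine the actual dependence. At all temperatures,

$$
\boxed{\frac1C\,\frac{D^2}{(T+T_c)^4}\le A\le C\,\frac{D^2}{(T+T_c)^4}}. \tag{14}
$$

For any $\nu\in(0,1)$, the two limits are

$$
A=\frac{D^2}{12\,T^4}\Big[1+O\big((T_c/T)^{3\nu}\big)\Big]\quad(T\gg T_c),\qquad \lim_{T\to0}A=\frac{2\mathcal F_0}{3c}. \tag{15}
$$

Here $\mathcal F_0=\lim_{T\to0}\mathcal F=\kappa\,cD^2/T_c^4$, and $\kappa\in(0,\infty)$ depends only on $g$. The coefficient $1/12$ is independent of $g$.

The same appendices locate the end of the quadratic regime. For all $r$ and $T$, and any $\nu\in(0,1)$,

$$
\boxed{1-C\Big(\frac r{L_c}\Big)^{\nu/2}\le\frac{B_{\rm dis}(r)}{Ar^2}\le\min\Big\{1,\ C\Big(\frac{L_c}r\Big)^{1/2}\Big\}}. \tag{16}
$$

The ratio is thus close to one for $r\ll L_c$ and small for $r\gg L_c$.

This corrects the scaling argument of Ref. [4]. There, the short-distance law is matched to the $r^{4/3}$ law at a scale $r_0$, equal to $c\xi^2/T$ at high temperature. That matching is what makes $A$ independent of $T$ when $\zeta_{\rm dis}=1$. Equation (16) shows that the quadratic law persists up to $L_c\approx(T/T_c)^6r_0$. Matching at $L_c$ instead reproduces $A\sim D^2/T^4$.

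## V. Uncorrelated disorder and non-crossing replicas

For $\xi=0$ we obtain an identity valid at all lengthscales. Take $V$ periodic in $u$ with any period $M$, and consider the stationary bulk state of the interface on this cylinder (Appendix E). Let $P_3(r)$ be the thermal probability that no two of three replicas meet on the cylinder over a length $r$. Then

$$
\boxed{B_{\rm dis}''(r)=\frac{D^2}{6T^4}\;\overline{P_3(r)}}. \tag{17}
$$

The excess roughness is therefore convex, with a nonincreasing second derivative. Since $P_3(0)=1$, the amplitude is $D^2/(12T^4)$ for every $M$. This agrees with Eq. (15), whose constant is derived independently.

At fixed $M$, and with $L_c=T^5/(cD^2)$, the short-distance expansion is

$$
B_{\rm dis}(r)=\frac{D^2r^2}{12T^4}\left[1-\frac{16}{15\sqrt\pi}\Big(1+\frac{6T^3}{cDM}\Big)\sqrt{\frac r{L_c}}+o(\sqrt r)\right]. \tag{18}
$$

The square-root correction corresponds to the limiting value $\nu\to1$ in Eq. (16).

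The proof combines Eq. (6) with the path exchange of Karlin and McGregor [7]. Integration by parts and path exchange have recently been used to relate transverse covariances of the KPZ height to the meeting probability of two polymers [8]. Equation (17) concerns instead the displacement along one polymer, and involves three replicas.

## VI. Implications for numerical estimates

A fit over a finite window measures the local exponent $\zeta_{\rm eff}=\frac12\,d\ln B_{\rm dis}/d\ln r$. By Eq. (8),

$$
\zeta_{\rm eff}(r)=1-\frac{r}{12\ell_*}+O(r^2),\qquad \ell_*=\frac{c^2A}{[\Delta]} . \tag{19}
$$

The coefficient $[\Delta]$ is strictly positive (Appendix D). For $T\lesssim T_c$, the length $\ell_*$ is of order $L_c$. A fit therefore returns an exponent below one, by an amount that vanishes only for $r\ll L_c$.

The simulations of Ref. [4] use $c=\xi=1$ and $D=10^{-2}/12$. This gives $T_c\approx0.094$, and $L_c\approx11$ at low temperature. Their exponent is extracted from windows such as $1\le r\le5$ or $1\le r\le10$, which are comparable to $L_c$.

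For an order of magnitude, replace $A$ by the right side of Eq. (13) divided by $T_c$, and use $R(0)=2/3$ and $[\Delta]\approx\Delta(0)=2D$. Then $\ell_*\approx1$, and the deficit in Eq. (19) is of order $0.1$ on the first lattice spacings. This is the size of the reported deviation.

This last comparison is only an estimate. The simulations are discretized and run for finite times, and their disorder is neither exactly Gaussian nor invariant under continuous translations. We have not reanalyzed their data. Equation (9) does exclude $0.91$ as a short-distance exponent of the equilibrium model they approximate.

## VII. Conclusion

The excess roughness of a one-dimensional interface is quadratic at short lengthscales, because the thermally averaged profile has a slope of finite, nonzero variance. That variance is of order $D^2/(T+T_c)^4$, and the slope remains correlated over the Larkin length. Exponents below one and temperature-dependent amplitudes both arise within this quadratic regime and its corrections.

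We have not computed the low-temperature constant $\kappa$. At large distances we prove only the bound $B_{\rm dis}=O(r^{3/2})$, which is weaker than the expected $r^{4/3}$. A closed form for $\overline{P_3(r)}$ would give the entire crossover at $\xi=0$.

## Appendix A: Gaussian integration by parts

Let $K$ be antisymmetric and let $\Phi(u_1,u_2)$ be nonrandom. The standard integration-by-parts formula for Gibbs averages [9] reads

$$
\overline{\langle X_1\Phi\rangle}=-\beta\,\overline{\langle\Phi\,(K_{12}-2K_{13})\rangle}. \tag{A1}
$$

It holds for any reference measure. If $\Phi=Y_2$ is itself Gaussian, the term $\overline{\langle{\rm Cov}(X_1,Y_2)\rangle}$ must be added. When $\Phi$ depends only on replica 2, the term in $K_{13}$ drops out, because $\langle K_{13}\rangle=0$. Two applications give

$$
\overline{\langle X_1Y_2\rangle}=\overline{\langle{\rm Cov}(X_1,Y_2)\rangle}-\beta\,\overline{\langle Y_2K_{12}\rangle},
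$$

$$
\overline{\langle Y_2K_{12}\rangle}=\beta\,\overline{\langle K_{12}K'_{12}+2K_{12}K'_{23}\rangle}.
$$

Permuting the replicas shows that $\langle\omega\omega'\rangle=3\langle K_{12}K'_{12}+2K_{12}K'_{23}\rangle$, which proves Eq. (6). Averaging first over replicas 1 and 3 shows that $\langle K_{12}K_{23}\rangle\le0$. Hence $\frac13\langle\omega^2\rangle\le\langle K_{12}^2\rangle$.

For the virial identity, let $A_L=L^{-1}\int\overline{m^2}\,dy$. Expand $u=\sum_nu^{(n)}\varphi_n$ in orthonormal sine modes. Equations (5) and (A1) and Parseval's identity give

$$
cLA_L=-\sum_n\overline{\langle u^{(n)}\rangle\langle X_{\varphi_n}\rangle}=\beta D\int\overline{\langle u_2R'(u_{12})\rangle}\,dy .
$$

Symmetrizing in the two replicas yields $cA_L=\frac12\beta D[W]_L$, and hence Eq. (11).

## Appendix B: Bounds on the mean slope

Let $\varphi$ be the tent of unit height on $J=[y-\ell,y+\ell]$, and write $I=I_\varphi$. Define

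$$
a(y,\ell)=\overline{\langle I\rangle^2}=\ell^{-2}\,\overline{[U(y+\ell)-2U(y)+U(y-\ell)]^2}.
$$

Let $Q(y)=\overline{\langle R(u_{12}(y))\rangle}$, and let $q\le R(0)$ be its mean over $J$. We claim that

$$
a(y,\ell)\le\min\left\{\frac{2\Delta(0)\ell}{3c^2},\ \frac{16}{c}\sqrt{\frac{Dq}{\ell}}\right\}. \tag{B1}
$$

The first bound follows from Eqs. (5) and (7). The second adapts a known argument that combines tilt symmetry with concentration [10]. Put $N(t)=T\ln(Z[V^t]/Z[V])$. Jensen's inequality in Eq. (3) gives, for $t>0$,

$$
c\,|\langle I\rangle|\le \frac{ct}{\ell}+\frac{\max\{N(t),N(-t)\}}{t} .
$$

Given the disorder outside $J$, the variables $T\ln Z[V^t]$ and $T\ln Z[V]$ have the same law. By the Gaussian Poincaré inequality, their conditional variance is on average at most $2\ell Dq$. Hence $\|N(\pm t)\|_2\le2\sqrt{2\ell Dq}$, where $\|\cdot\|_p$ denotes the $L^p$ norm over the disorder. It follows that

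$$
c\,\|\langle I\rangle\|_2\le \frac{ct}{\ell}+\frac{4\sqrt{\ell Dq}}{t},
$$

and optimizing over $t$ proves Eq. (B1).

Now bisect $[0,L]$ repeatedly. The average slope of $U$ is zero on $[0,L]$, and it changes by $\pm\langle I\rangle/2$ at each bisection. With $L_0=T_c^5/(cD^2)$, Eq. (B1) implies

$$
a\le C\,\frac{D^2}{T_c^4}\min\{\ell/L_0,\ (L_0/\ell)^{1/2}\}.
$$

The sum of $\sqrt a$ over dyadic scales converges at both ends. Therefore

$$
\overline{m(y)^2}\le CD^2/T_c^4\qquad\text{for all }y,L,T. \tag{B2}
$$

Together with Eq. (7), this makes the finite-$L$ slope correlators bounded and equicontinuous, with vanishing boundary contributions. This justifies the limits taken in Secs. II and III.

Stopping the bisection at scale $\ell$ bounds the $L^2$ norm of the increment of $U$ over a dyadic interval by $C(DR(0)/c^2)^{1/4}\ell^{3/4}$. An interval of length $r$ is a union of dyadic intervals, with at most two of each length $\ell\le r$. Hence

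$$
B_{\rm dis}(r)\le C\sqrt{DR(0)}\;r^{3/2}/c . \tag{B3}
$$

## Appendix C: Free energy and low temperatures

### 1. Thermodynamic relation

Let $\mathcal F_L=(T/L)\overline{\ln Z}$. Under a variation $\delta\Gamma$ of the covariance $\Gamma=DR$, Gaussian interpolation [9] gives

$$
\delta\mathcal F_L=\tfrac12\beta\,\{\delta\Gamma(0)-[\delta\Gamma]_L\}. \tag{C1}
$$

A change of $c$ can be absorbed in a dilation of $u$. With the virial identity, this yields

$$
D\partial_D\mathcal F_L=\tfrac12\beta D\,(R(0)-[R]_L),\qquad \partial_c\mathcal F_L=-\tfrac12A_L . \tag{C2}
$$

To pass to the limit, decompose $Z_{L+L'}$ according to the value of $u(L)$. Jensen's inequality and shear invariance show that $\overline{\ln Z_L}$ is superadditive. Thus $\mathcal F_L\to\mathcal F=\sup_L\mathcal F_L$, with $0<\mathcal F\le\beta DR(0)/2$.

Convergence of derivatives follows from convexity, as in the study of shear by Bakhtin and Dow [11]. The function $\mathcal F_L$ is convex in the kernel $\gamma=\sqrt D\,g_\xi$. By Eq. (C1), its derivative in a direction $h$ is at most $2\beta\|\gamma\|_{L^2}\|h\|_{L^2}$ in modulus, for every $L$.

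Rescaling $(y,u)$ by $(t,\sqrt t)$ shows that $t\mathcal F_{tL}$ equals $\mathcal F_L$ evaluated at the kernel $t^{3/4}\gamma(\sqrt t\,x)$. This curve is differentiable in $L^2$. Hence, uniformly in $L$,

$$
t\mathcal F_{tL}\ge\mathcal F_L+(t-1)\,\partial_L(L\mathcal F_L)-o(|t-1|).
$$

Letting $L\to\infty$ and then $t\to1^\pm$ gives $\partial_L(L\mathcal F_L)\to\mathcal F$. Along the same curve, Eq. (C1) gives $\partial_L(L\mathcal F_L)=D\partial_D\mathcal F_L+cA_L/2$. We conclude that

$$
\mathcal F=\tfrac12\beta D\,(R(0)-[R])+\tfrac12cA . \tag{C3}
$$

By convexity in $\sqrt D$, the first term lies between the one-sided values of $D\partial_D\mathcal F$.

Dimensional analysis gives $\mathcal F=\frac{T^2}{c\xi^2}\Lambda(cD\xi/T^3)$ for some function $\Lambda$. Therefore

$$
\partial_T(T\mathcal F)=3(\mathcal F-D\partial_D\mathcal F)=\tfrac32cA,
$$

which is Eq. (12).

### 2. Limit $T\to0$

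At fixed $L$, $\mathcal F_L\to0$ as $c\to\infty$, since the line becomes straight. Equations (C2) and (B2) then give

$$
\mathcal F_L=\frac12\int_c^\infty A_L(c')\,dc'\le C\,\frac{cD^2}{T_c^4}. \tag{C4}
$$

Next we show that $\mathcal F$ is monotone in $T$. The quantity $\overline{\ln Z}$ depends on $c,D,T$ only through $D/T^2$ and $T/c$. Thus

$$
T\partial_T\mathcal F_L=\mathcal F_L-2D\partial_D\mathcal F_L+\frac{cA_L}2=\frac{cA_L}2-\frac TL\,\overline{\mathcal S},
$$

where $\mathcal S=-\beta\langle\mathcal V\rangle-\ln Z$ is the entropy of the Gibbs measure relative to $\langle\cdot\rangle_0$. The variational inequality for relative entropy gives

$$
T\mathcal S\ge c\int\varphi'm-\frac c2\int\varphi'^2
$$

for every $\varphi$. Hence $T\mathcal S\ge\frac c2\int m^2$, and $\partial_T\mathcal F_L\le0$.

Consequently $\mathcal F$ increases to a finite positive limit $\mathcal F_0$ as $T\to0$. By scaling, $\mathcal F_0=\kappa\,cD^2/T_c^4\propto D^{2/3}$. Convexity in $\sqrt D$ implies that the one-sided values of $D\partial_D\mathcal F$ tend to $2\mathcal F_0/3$. Equation (C3) then gives the second limit in Eq. (15).

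## Appendix D: High and intermediate temperatures

In subsections 1–4 we measure $y$ in units of $T^5/(cD^2)$ and $u$ in units of $T^3/(cD)$. This sets $c=T=D=1$ and $\xi=(T_c/T)^3$. All constants are uniform in $\xi$.

### 1. Standard facts

Let $z$ be the partition function of a segment with fixed endpoints, divided by its mean. We use the following published results.

(i) As $\xi\to0$ at fixed length, $z$ converges in $L^2$ to its white-noise value. That value has finite positive and negative moments of all orders [12,13].

(ii) For lengths $\ell\le2$ and all $p<\infty$, $\|z-1\|_p\le C\ell^{1/4}$ and $\|1/z\|_p\le C$, whatever the endpoints [12,13].

(iii) For white noise, $L^{-1}\ln z\to-1/24$ in probability as $L\to\infty$ [14].

The bounds (ii) pass from $\xi=0$ to $\xi>0$ by Jensen's inequality. Indeed $\hat R\le1$, so the correlated $z$ is a conditional expectation of the white-noise one. The same argument applies if part of the disorder is switched off.

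For two Brownian bridges on an interval $J$ of length $\ell\le2$, set $\mathcal L=\int_JR(u_{12})\,dy$. This is an average of the local times of $u_{12}$, which have Gaussian tails on the scale $\sqrt\ell$. The moments of $\mathcal L/\sqrt\ell$ and of $e^{\mathcal L}$ are thus bounded, uniformly in the endpoints.

### 2. Regularity of the thermal distribution

Let $\hat\rho(y,k)=\langle e^{iku(y)}\rangle$ and $d=d(y)=\min(y,L-y,1)$. For each $\nu\in(0,1)$, we prove

$$
\overline{|\hat\rho(y,k)|^2}\le C\,(1+|k|\sqrt d)^{-1-\nu},\qquad Q(y)\le Cd^{-1/2}. \tag{D1}
$$

The proof also applies when the disorder is switched off on an arbitrary interval.

Take $J=[y-\tau,y+\tau]$. Let $\langle\cdot\rangle_{\rm out}$ be the Gibbs average without the disorder in $J$, and let $\mathbb E_J$ be the average over that disorder. Let $\mathcal E$ be its Boltzmann weight, normalized so that $\mathbb E_J\mathcal E=1$. Put $N_O=\langle O\mathcal E\rangle_{\rm out}$, so that $\langle O\rangle=N_O/N_1$. By Jensen's inequality, $N_1$ obeys the bounds (ii).

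Under $\langle\cdot\rangle_{\rm out}$, the path in $J$ is a Brownian bridge given its ends. For $O=e^{iku(y)}$, this gives $|\mathbb E_JN_O|\le e^{-k^2\tau/4}$. From $\hat\rho=N_O+(1-N_1)\hat\rho$ and the Cauchy–Schwarz inequality,

$$
|\mathbb E_J\hat\rho|^2\le2e^{-k^2\tau/2}+C\sqrt\tau\;\mathbb E_J|\hat\rho|^2 .
$$

Since $R\ge0$, the Poincaré inequality bounds the conditional variance of $\hat\rho$ by $4\,\mathbb E_J\int_J\langle R(u_{12})\rangle$. Add the two estimates. For $\tau$ below a fixed constant, the term in $\sqrt\tau$ can be absorbed, leaving

$$
\overline{|\hat\rho|^2}\le4e^{-k^2\tau/2}+8\int_JQ .
$$

Let $q_*=\sup_y\sqrt{d(y)}\,Q(y)$, which is finite because $Q\le R(0)$. Choose $\tau=\delta\,d\,(1+|k|\sqrt d)^{-1-\nu}$ with $\delta$ small. Then

$$
\overline{|\hat\rho|^2}\le(C_\delta+C\delta q_*)\,(1+|k|\sqrt d)^{-1-\nu}.
$$

Finally $Q=\int\frac{dk}{2\pi}\hat R\,\overline{|\hat\rho|^2}$ with $\hat R\le1$, so $q_*\le C_\delta+C\delta q_*$. Fixing $\delta$ small enough proves Eq. (D1).

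### 3. Amplitude

The Fourier transform of $R-W$ is $-k\hat R'(k)$, whose modulus is at most $C\min(|k|\xi,1)$. By Eq. (D1), for $L\ge1$,

$$
\big|[R-W]_L\big|\le C\xi^\nu\,\frac1L\int_0^Ld(y)^{-(1+\nu)/2}dy\le C\xi^\nu .
$$

Define the gap between quenched and annealed free energies, $\psi_L=\frac12\beta DR(0)-\mathcal F_L$. Since $\xi\partial_\xi R=W-R$, Eq. (C1) gives $\xi\partial_\xi\psi_L=\frac12[W-R]_L$. Integrating in $\xi$ and using (i), we find that $\psi_L$ is within $C\xi^\nu$ of its white-noise value, uniformly in $L$.

The Poincaré inequality and Eq. (D1) give ${\rm Var}\ln z\le CL$. Thus (iii) also holds for the mean, and

$$
\psi=\frac1{24}+O(\xi^\nu).
$$

For lattice polymers, the analogous leading asymptotics is due to Nakashima [15].

Equations (11) and (C3) give $A=2\psi-[R-W]$. Hence $A=\frac1{12}+O(\xi^\nu)$, which is the first limit in Eq. (15). Moreover, $T\mathcal F\to DR(0)/2$ as $T\to\infty$, while $T\mathcal F\to0$ as $T\to0$ by Eq. (C4). This proves the sum rule (13).

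### 4. Range of the quadratic law

Return to the tent $\varphi$ of Appendix B, with $\ell\le1$ and $d=1$ throughout $J$. We show that $a(y,\ell)\le C\ell^{\nu/2}$.

Under $\langle\cdot\rangle_{\rm out}$, the variable $I$ is a centered Gaussian of variance $2/\ell$, whose covariance with $u(y')$ is $\varphi(y')$. We have

$$
\mathbb E_JN_I^2=\langle I_1I_2\,e^{\mathcal L}\rangle_{\rm out}.
$$

Expand the exponential to first order. The constant term vanishes. After integration by parts on the bridges, the disorder average of the linear term is

$$
\int_J\varphi(y')^2\int\frac{dk}{2\pi}\,k^2\hat R(k)\,\overline{|\hat\rho_{\rm out}(y',k)|^2}\,dy' .
$$

The bridge variance at $y'$ is at least $s=\ell\varphi(y')/2$, so $|\hat\rho_{\rm out}|^2\le e^{-k^2s}$. Interpolating with Eq. (D1), taken with a larger exponent, gives

$$
\overline{|\hat\rho_{\rm out}|^2}\le C|k|^{-1-\nu}e^{-k^2s/C}.
$$

The linear term is therefore at most $C\int_J\varphi^2s^{-1+\nu/2}\,dy'\le C\ell^{\nu/2}$.

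The remainder is bounded by the average of $|I_1I_2|\mathcal L^2e^{\mathcal L}$. Equation (D1) gives $\overline{\langle\mathcal L\rangle_{\rm out}}\le C\ell$. Apply Hölder's inequality to the factors $\mathcal L^\nu$ and $|I_1I_2|\mathcal L^{2-\nu}e^{\mathcal L}$. The remainder is then at most

$$
C\,\ell^\nu\,\ell^{-1}\,\ell^{1-\nu/2}=C\ell^{\nu/2}.
$$

Thus $\overline{N_I^2}\le C\ell^{\nu/2}$.

To divide by $N_1$, separate the event $N_1<\frac12$:

$$
a\le4\,\overline{N_I^2}+\|N_I\|_8^2\,\|1/N_1\|_8^2\;{\rm Prob}\big(N_1<\tfrac12\big)^{1/2}.
$$

The local-time bounds give $\|N_I\|_8^2\le C/\ell$. By (ii), the probability is at most $C\ell^4$. This proves the claim.

Let $a(\ell)$ be the $y$-average of $a(y,\ell)$ as $L\to\infty$. The parallelogram identity gives $4B_{\rm dis}(\ell)-B_{\rm dis}(2\ell)=\ell^2a(\ell)$. Telescoping yields

$$
A-\frac{B_{\rm dis}(r)}{r^2}=\frac14\sum_{j\ge1}a(2^{-j}r)\le Cr^{\nu/2}\qquad(r\le1). \tag{D2}
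$$

At large scales, insert $q\le C(1+\ell^{-1/2})$, from Eq. (D1), into Eq. (B1). The bisection argument then gives

$$
B_{\rm dis}(r)\le Cr^{3/2}\qquad(r\ge1). \tag{D3}
$$

### 5. Intermediate temperatures

Restore the original units. By Eq. (C2), $\psi$ is nondecreasing in $D$, and by subsection 3 it is positive for small $D$. It is therefore always positive. It is also continuous in $T$. Equation (C3) gives $[R]\ge2T\psi/D>0$.

Since $\hat R\,|\hat\rho|^2\le1$, wavevectors $|k|\le k_0$ contribute at most $k_0/\pi$ to $[R]$. Thus $[\Delta]\ge Dk_0^2([R]-k_0/\pi)$, and the choice $k_0=\pi[R]/2$ gives

$$
[\Delta]\ge\pi^2D[R]^3/8>0 .
$$

Using $G\ge-A$ in Eq. (8) and optimizing over $s$, we obtain

$$
A\ge\left(\frac{T\,[\Delta]}{4cD\|R'\|_\infty}\right)^2 .
$$

Hence $AT_c^4/D^2$ is bounded below on every compact range of $T/T_c\in(0,\infty)$. With Eqs. (B2) and (15), this proves Eq. (14).

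Equation (16) now follows from Eq. (14). For $T\le T_c$ we use Eqs. (10) and (B3). For $T\ge T_c$ we use Eqs. (D2) and (D3).

## Appendix E: Uncorrelated disorder on a cylinder

### 1. Stationary state and mean slope

We use the units of Appendix D. Let $w^\pm$ be independent $M$-periodic Brownian bridges with zero spatial mean, independent of $V$. Their covariance is

$$
\mathcal C(x)=\frac M{12}-\frac{|x|}2+\frac{x^2}{2M},\qquad|x|\le M .
$$

On an interval $[y_-,y_+]$, give the interface free ends, with $u(y_-)\in[0,M)$ and boundary weight $\exp[w^+(u(y_-))+w^-(u(y_+))]$. Let $Z^+(y,x)$ and $Z^-(y,x)$ be the partition functions of the parts to the left and right of $y$. The thermal density of $u(y)$ modulo $M$ is $\rho=Z^+Z^-/\int Z^+Z^-$.

Up to an additive constant, the Brownian bridge is the unique invariant measure of the KPZ equation on a circle, and it is attractive [16]. Hence $\ln Z^\pm(y,\cdot)$ are again independent bridges, and the restriction to any subinterval is the same ensemble. This defines the bulk state. The tilt argument, with a shift of $w^-$, gives $B(r)=r+\overline{(U(r)-U(0))^2}$.

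For smoothed disorder, the path is a diffusion with drift $\partial_x\ln Z^-$. Therefore $U'=m$, where

$$
m=\frac{\int Z^+\partial_xZ^-\,dx}{\int Z^+Z^-\,dx}. \tag{E1}
$$

The denominator is independent of $y$.

This formula survives the limit $\xi\to0$. The fields $Z^\pm$ are independent and stationary in $x$, so the Fourier terms of the numerator are orthogonal in $L^2$. The Itô isometry for the stochastic heat equation bounds the mean square of each Fourier coefficient of $Z^\pm$ by $C_M/(1+k^2)$. This bound is uniform in $\xi$, and in $y$ on compact subsets of $(y_-,y_+)$. Since $\sum_kk^2(1+k^2)^{-2}<\infty$, dominated convergence applies. Thus $U(b)-U(a)=\int_a^bm\,dy$ also at $\xi=0$.

In Eq. (E1), $\partial_x$ may likewise be replaced by the limit as $\epsilon\to0$ of the symmetric difference $\nabla_\epsilon f(x)=[f(x+\epsilon)-f(x-\epsilon)]/(2\epsilon)$.

Fix $y$, let $w^\pm$ now denote the bridges at that position, and put $\delta_\pm=w^-(x\pm\epsilon)-w^-(x)$. A Taylor expansion gives, in every $L^p$,

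$$
\int\rho\,\frac{e^{\delta_+}-e^{\delta_-}}{2\epsilon}=\int\rho\,\nabla_\epsilon w^-+\frac1{4\epsilon}\int[\rho(x)-\rho(x+\epsilon)]\,\delta_+^2\,dx+O(\epsilon^{1/2}).
$$

The middle term is also $O(\epsilon^{1/2})$. Exchanging the roles of $Z^\pm$, we obtain

$$
m=\lim_{\epsilon\to0}\int\rho\,\nabla_\epsilon w^-=-\lim_{\epsilon\to0}\int\rho\,\nabla_\epsilon w^+=\frac12\int\rho\;d(w^--w^+). \tag{E2}
$$

The difference $w^--w^+$ is independent of $\rho\propto e^{w^++w^-}$, so the last expression is a Wiener integral given $\rho$. It follows that the limits hold in every $L^p$, and that

$$
\overline{m^2}=\frac12\Big(\overline{\textstyle\int\rho^2}-\frac1M\Big). \tag{E3}
$$

### 2. Slope correlations

Consider the ensemble on $[0,r]$ and condition on $V$. Apply Eq. (6) to the Gaussian energy $-w^+(u(0))-w^-(u(r))$, with

$$
X=\nabla_\epsilon w^+(u(0)),\qquad Y=\nabla_\epsilon w^-(u(r)).
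$$

These two fields are independent. Their covariances with the energy are $-\nabla_\epsilon\mathcal C(u_{12})$, evaluated at $0$ and at $r$. Both are bounded and antisymmetric.

For three distinct points on the circle,

$$
\mathcal C'(u_{12})+\mathcal C'(u_{23})+\mathcal C'(u_{31})=\sigma/2,
$$

where $\sigma=\pm1$ is their cyclic orientation. Letting $\epsilon\to0$ and using Eq. (E2), we find

$$
\overline{m(0)m(r)}=\tfrac1{12}\,\overline{\langle\sigma(0)\sigma(r)\rangle}. \tag{E4}
$$

At fixed disorder, the replicas are independent continuous strong Markov processes [17]. If two of them meet on the cylinder, exchange their continuations after the first meeting [7]. This preserves the measure and reverses $\sigma(r)$, so these configurations cancel in Eq. (E4). If no two meet, then $\sigma(r)=\sigma(0)$.

Hence $\langle\sigma(0)\sigma(r)\rangle=P_3(r)$. Since $B_{\rm dis}''(r)=2\,\overline{m(0)m(r)}$, this proves Eq. (17).

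At $r=0$, Eqs. (E3) and (E4) give $\overline{\int\rho^2}=\frac16+\frac1M$. This agrees with the exponential functional of the Brownian bridge computed by another method in Ref. [18], and provides an independent check.

### 3. Short distances

Fix $M$. The moment bounds (ii) also hold on the cylinder, with $M$-dependent constants [16]. As $r\to0$, the density of the replica endpoints, relative to that of Brownian motions started from $\rho\propto e^{w^++w^-}$, therefore tends to one in every $L^p$. This remains true for given endpoints whose displacements are of order $\sqrt r$.

For these Brownian motions, a given pair exchanges order with probability $2\sqrt{r/\pi}\int\rho^2+o(\sqrt r)$. The prefactor is the mean modulus of a centered Gaussian of variance $2r$. Events involving all three replicas have probability $O(r)$. There are three pairs, and each exchange changes $\sigma(0)\sigma(r)$ by $2$. Thus

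$$
\overline{P_3(r)}=1-12\Big(\frac16+\frac1M\Big)\sqrt{\frac r\pi}+o(\sqrt r).
$$

Integrating Eq. (17) twice and restoring units gives Eq. (18).
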